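\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Det{\operatorname{Det}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}{\Large\bf
Permanental point processes and quasi-free states:\\ the converse problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}

\noindent We study which kernels, not assumed Hermitian, define an $\alpha$-permanental point process. Let $\alpha>0$, and let the kernel be continuous, be positive on the diagonal, and separate the points of a domain in $\R^d$, $d\ge2$. We prove that either the kernel is Hermitian up to a gauge transformation, or the point process is infinitely divisible. Suppose now that the point process is a Cox process and that the kernel is smooth and nondegenerate near one point. Then the kernel is positive semidefinite up to gauge, and $2/\alpha$ must be an integer. For $\alpha=1$, and for real kernels with any $\alpha>0$, this is a complete classification: such processes are driven by squares of Gaussian fields, and so they are spectral measures of particle densities of quasi-free representations of the CCR. The same dichotomy holds for every irreducible kernel without a rank-one cut, which settles, for such kernels, a question of Eisenbaum on permanental vectors. For $\alpha=-1$ the situation is opposite: the existence of a determinantal point process with a given periodic non-Hermitian kernel is algorithmically undecidable.
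}

\section{Introduction}

\subsection{Permanental point processes}

Let $X$ be a locally compact Polish space, and let $\sigma$ be a non-atomic Radon measure on $X$ with full support. For an $n\times n$ matrix $B=[b_{ij}]$, put
$$\det\nolimits_\alpha B:=\sum_{\pi\in\mathfrak S_n}\alpha^{n-\nu(\pi)}\prod_{i=1}^nb_{i\,\pi(i)},$$
where $\nu(\pi)$ is the number of cycles of $\pi$. A point process $\mu$ in $X$ is {\it $\alpha$-permanental with kernel} $K:X^2\to\C$ if its correlation functions with respect to $\sigma$ are $\det_\alpha[K(x_i,x_j)]_{i,j=1}^n$. The value $\alpha=-1$ gives determinantal processes. The values $\alpha=1$ and $\alpha=2$ give the two classical families of hafnian point processes \cite{AL}.

The correlation functions are unchanged by a {\it gauge transformation}
$$K(x,y)\mapsto c(x)K(x,y)c(y)^{-1},\qquad c:X\to\C\setminus\{0\}.$$
We say that $K$ is {\it of Hermitian type} if some gauge transformation makes it Hermitian. We say that $K$ is {\it sign-free} if some gauge transformation makes all its values nonnegative.

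Let $\alpha>0$. A nonnegative random field $(R(x))_{x\in X}$ is an {\it $\alpha$-permanental field} with kernel $K$ if
\begin{equation}\label{field}
\E\exp\Big(-\sum_{i=1}^ns_iR(x_i)\Big)=\det\big[\delta_{ij}+\alpha K(x_i,x_j)s_j\big]^{-1/\alpha},\qquad s_i\ge0 .
\end{equation}
This makes sense on any set $X$. If $X$ is finite, one speaks of a {\it permanental vector}. The moments of $R$ are the $\alpha$-determinants of $K$, so a Cox process $\Pi_R$ with intensity $R$ is $\alpha$-permanental.

Two general constructions are known, see \cite{VJ,ST,EK}. In the first, $K$ is positive semidefinite and $R$ is the average of $|G_1|^2,\dots,|G_m|^2$ for independent Gaussian fields $G_j$ with covariance $K$. Here $\alpha=1/m$ for proper complex fields and $\alpha=2/m$ for real fields. In the second, $\alpha>0$ is arbitrary and the resolvents of $K$ have nonnegative kernels, as for the Green function of a Markov process. Then $K$ need not be symmetric, and the process is infinitely divisible.

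The first construction is the one that occurs in quantum mechanics. Alshehri and Lytvynov \cite{AL}, extending \cite{LM}, proved that the Cox process with intensity $|G|^2$ is the joint spectral measure of the particle density of a quasi-free representation of the canonical commutation relations (CCR).

\subsection{Aim of the paper}

We ask whether these constructions are the only ones.

Vere-Jones \cite{VJ} characterized the admissible kernels by infinitely many inequalities. Finding a criterion that can be checked is stated as an open problem in \cite{DA}. Kogan and Marcus \cite{KM} showed that a three-dimensional permanental vector with a real kernel has a symmetrizable kernel or is infinitely divisible. Eisenbaum \cite{E} asked whether there are other permanental vectors. She proved infinite divisibility, in dimension greater than three, when at most one $3\times3$ principal submatrix is symmetrizable. See also \cite{EM,MR}. What remained to be understood is how symmetrizable and nonsymmetrizable triples can coexist.

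As for the parameter, Shirai and Takahashi \cite{ST} conjectured that every $\alpha\in[0,2]$ is admissible for real positive semidefinite kernels. Br\"and\'en \cite{Br}, using work of Scott and Sokal \cite{SS}, showed that for each $\alpha>0$ with $2/\alpha\notin\N$ there is {\it some} inadmissible matrix. This does not decide the question for a given kernel.

Our results are the following.
\begin{itemize}
\item If all $\alpha$-determinants of an irreducible kernel are nonnegative for one $\alpha>0$, then the kernel is of Hermitian type, is sign-free, or has a rank-one cut (Theorem~\ref{structure}). Hence the answer to Eisenbaum's question is negative for irreducible kernels without cuts, real or complex, in every dimension (Theorem~\ref{fields}).

\item In a domain of $\R^d$, $d\ge2$, consider a continuous kernel that is positive on the diagonal and separates points. An $\alpha$-permanental point process with such a kernel is infinitely divisible unless the kernel is of Hermitian type (Theorem~\ref{points}).

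\item If, moreover, the kernel is smooth and nondegenerate near one point, a Cox process can exist only if the kernel is positive semidefinite up to gauge and $2/\alpha\in\N$ (Theorem~\ref{quant}). This gives a converse to the theorem of \cite{AL} in the permanental case (Corollary~\ref{converse}).
\end{itemize}

It is natural to compare this with $\alpha=-1$. There, existence criteria are known for Hermitian kernels \cite{Ma,So} and for $J$-Hermitian kernels \cite{Ly}. We prove that, for general kernels, no algorithmic criterion exists (Theorem~\ref{undec}).

Some cases remain open. We do not classify the admissible kernels that have cuts, the indefinite Hermitian kernels of non-Cox processes, or the non-real kernels when $2/\alpha$ is odd. Nor do we treat general $2\times2$ hafnian kernels.

\subsection{Organization of the paper}

In Section~\ref{s2} we prove the structure theorem. As in \cite{VJ,KM,E}, we replace a matrix by its resolvents. The new step is to differentiate the symmetry of one triple along the resolvents. This forces the symmetry to spread until it meets a cut. In Section~\ref{s3} we apply the theorem to random fields and point processes. In Section~\ref{s4} we condition a smooth field to vanish on a small triangular grid and obtain Wishart distributions of arbitrarily large dimension. Section~\ref{s5}, which is independent of the others, treats $\alpha=-1$.

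\section{The structure of $\alpha$-positive kernels}\label{s2}

In this section $X$ is any set with at least two points, and $\alpha>0$. A kernel $K:X^2\to\C$ is {\it $\alpha$-positive} if $\det_\alpha[K(x_i,x_j)]\ge0$ for all $x_1,\dots,x_n\in X$, repetitions being allowed. It is {\it irreducible} if any $x$ can be joined to any $y\ne x$ by a chain $x=x_0,\dots,x_n=y$ with all $K(x_{i-1},x_i)\neq0$. Equivalently, $K$ does not vanish identically on $E\times F$ for any partition $X=E\sqcup F$ into nonempty sets.

A {\it cut} is a partition $X=E\sqcup F$, with at least two points in each part, such that the restrictions of $K$ to $E\times F$ and to $F\times E$ have rank at most one. This notion comes from the theory of principal minors \cite{Lo}.

For a vector $z$, we write $Z$ for the corresponding diagonal matrix. By \cite{VJ}, the Taylor coefficients of $\det(1-\alpha AZ)^{-1/\alpha}$ are, up to positive factors, the $\alpha$-determinants of the matrix $A$ with repeated indices. So $A$ is $\alpha$-positive if and only if $\det(1-AZ)^{-1/\alpha}$ has nonnegative Taylor coefficients. When $1-AZ$ is invertible, put $A_z:=(1-AZ)^{-1}A$. Then
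\begin{gather}
\det(1-A(Z+W))=\det(1-AZ)\det(1-A_zW),\label{shift}\\
\frac{\partial}{\partial z_l}(A_z)_{ij}=(A_z)_{il}(A_z)_{lj}.\label{der}
\end{gather}

\begin{lemma}\label{res}
Let $A$ be a matrix indexed by a finite set $Y$, $|Y|\ge2$, and let $z$ be real.

{\rm(i)} For each partition $Y=E\sqcup F$, the $E\times F$ blocks of $A$ and $A_z$ have equal ranks.

{\rm(ii)} $A_z$ is of Hermitian type if and only if $A$ is.

{\rm(iii)} If $A$ is $\alpha$-positive, $z\ge0$, and $[\,|A_{ij}|z_j]$ has spectral radius less than $1$, then $A_z$ is $\alpha$-positive.

{\rm(iv)} If $A$ is irreducible, no entry of $A_z$ vanishes identically in $z$.
\end{lemma}

\begin{proof}
(i) The map $(v,w)\mapsto(v+Zw,w)$ sends the graph of $A_z$ onto the graph of $A$. It preserves the condition that both vectors vanish on $E$. The subspace of a graph defined by this condition has dimension $|F|$ minus the rank of the block.

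(ii) The map $A\mapsto A_z$ and its inverse $A\mapsto A_{-z}$ commute with gauge transformations and preserve Hermitian matrices.

(iii) Re-expand the power series at the point $z$ and use \eqref{shift}.

(iv) The entry $(i,j)$ of $A_z=\sum_nA(ZA)^n$ is a sum over walks of positive length from $i$ to $j$. In a shortest such walk, the $r$th interior vertex is at distance $r$ from $i$. Hence no other walk gives the same monomial in $z$.
\end{proof}

For a matrix $A$ without zero entries, write
$$p_{ij}:=A_{ij}A_{ji},\qquad t_{ijk}:=A_{ij}A_{jk}A_{ki}.$$
A triple $\{i,j,k\}$ of distinct indices is {\it positive} if $t_{ijk}>0$ and $t_{kji}>0$. It is {\it flat} if $t_{kji}=\overline{t_{ijk}}$. The following lemma is a version, for complex $\alpha$-positive matrices, of the three-dimensional theorem in \cite{KM}.

\begin{lemma}\label{three}
Let $A$ be $\alpha$-positive without zero entries. Then $A_{ii}>0$, $p_{ij}>0$, and each triple is positive or flat.
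\end{lemma}

\begin{proof}
Clearly $A_{ii}>0$. The polynomial $\det(1-AZ)$ has real coefficients, so $p_{ij}$ and $t_{ijk}+t_{kji}$ are real.

Let $B$ be a principal submatrix of $A$. Fix $c_i>0$ and let $U_s:=\operatorname{diag}(B_{ii}+c_is)$. We claim that
\begin{equation}\label{zero}
\det(U_s-B)=0\quad\text{for some }s\ge0.
\end{equation}
Indeed, by Pringsheim's theorem applied to $\tau\mapsto\det(1-\tau BU_s^{-1})^{-1/\alpha}$, the spectral radius $r(s)$ of $BU_s^{-1}$ is an eigenvalue. The diagonal entries of $BU_0^{-1}$ equal $1$, so $r(0)\ge1$. Since $r(s)\to0$ as $s\to\infty$, we have $r(s)=1$ for some $s\ge0$.

For a $2\times2$ submatrix, \eqref{zero} gives $p_{ij}>0$. Now take a triple, and put $m:=(p_{ij}p_{jk}p_{ki})^{1/2}$, so that $t_{ijk}t_{kji}=m^2$. If the triple is neither positive nor flat, then $t_{ijk}$ and $t_{kji}$ are distinct negative numbers, and their sum is less than $-2m$. Choose $c_i=m/p_{jk}$, and similarly $c_j$, $c_k$. For $s\ge0$,
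$$\det(U_s-B)=m(s^3-3s)-t_{ijk}-t_{kji}>m(s-1)^2(s+2)\ge0.$$
This contradicts \eqref{zero}.
\end{proof}

For such a matrix, define
$$D_{ij}:=A_{ij}/\overline{A_{ji}}=p_{ij}/|A_{ji}|^2>0 .$$
Then $D_{ij}D_{ji}=1$, and $\{i,j,k\}$ is flat if and only if $D_{ij}D_{jk}D_{ki}=1$. By fixing the gauge along one row, we see that $A$ is of Hermitian type if and only if all triples are flat. Likewise, $A$ is sign-free if and only if all triples are positive.

\begin{proposition}\label{finite}
A finite $\alpha$-positive matrix without zero entries and without cuts is sign-free or of Hermitian type.
\end{proposition}

\begin{proof}
Suppose that the triple $\{1,2,3\}$ is not positive. This remains true for $A_z$ with small $z\ge0$. Consider the countably many polynomials with integer coefficients in the entries of $A_z$ and their conjugates. Choose a small $z$ with positive coordinates at which none of these vanishes, except those that vanish identically in $z$. By Lemma~\ref{res}, it suffices to prove that $A_z$ is of Hermitian type. From now on we write $A$ for $A_z$. Every relation used below holds identically once it holds at $z$, so it can be differentiated by means of \eqref{der}.

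For each index $k$, including $k=1,2$, put $\rho_k:=A_{1k}/A_{2k}$. We call the level sets of $\rho$ {\it classes}.

{\it Step 1. If $E$ is a class and $m\notin E$, then $A_{mk}/A_{2k}$ does not depend on $k\in E$.} Indeed, by \eqref{der},
$$\frac{\partial\rho_k}{\partial z_m}=(\rho_m-\rho_k)A_{2m}\,\frac{A_{mk}}{A_{2k}},$$
and the left-hand side is the same for all $k\in E$. In particular, the $E^c\times E$ block has rank at most one.

{\it Step 2. Let $1,2,k,l$ be distinct. If $\{1,2,k\}$ and $\{1,2,l\}$ are flat and $\{1,k,l\}$ is not, then $\rho_k=\rho_l$.} By \eqref{der},
$$\frac{\partial\log D_{ij}}{\partial z_l}=\frac{A_{il}A_{lj}}{A_{ij}}\Big(1-\frac{D_{ij}}{D_{il}D_{lj}}\Big).$$
Flatness gives $D_{1k}/D_{2k}=D_{12}=D_{1l}/D_{2l}$. Hence $\partial D_{12}/\partial z_l=0$, and
$$q:=\frac{D_{1k}}{D_{1l}D_{lk}}=\frac{D_{2k}}{D_{2l}D_{lk}}\ne1 .$$
Differentiating $\log D_{1k}-\log D_{2k}=\log D_{12}$ in $z_l$, we obtain
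$$(1-q)A_{lk}\Big(\frac{A_{1l}}{A_{1k}}-\frac{A_{2l}}{A_{2k}}\Big)=0,$$
which is the claim.

{\it Step 3. The class $E$ of the index $3$ equals $\{3\}$.} The number $A_{12}/\rho_l$ is positive for $l=1,2$. For all other $l$, it is a positive multiple of $t_{12l}$. Therefore $1,2\notin E$, and for $l\in E$ the triple $\{1,2,l\}$ is not positive. By Lemma~\ref{three} it is flat, which gives
$$A_{l1}/A_{l2}=D_{21}\overline{\rho_l}=A_{31}/A_{32}.$$
Thus $E$ is contained in the class $E'$ of $3$ for the transposed matrix. By symmetry, $E=E'$. Step~1 applies to $A$ and to its transpose, so both off-diagonal blocks for the partition $E\sqcup E^c$ have rank at most one. As there is no cut, $|E|=1$.

{\it Step 4. Every triple $\{1,2,l\}$ is flat.} Let $l\notin\{1,2,3\}$. We have
$$t_{12l}\,t_{23l}\,t_{31l}=t_{123}\,p_{1l}\,p_{2l}\,p_{3l}.$$
So one of the three triples on the left is not positive, hence flat. Steps 1--3 hold for any ordering of $1,2,3$, so we may suppose it is $\{1,2,l\}$. The triple $\{1,2,3\}$ is flat too. By Steps 2 and 3, $\{1,3,l\}$ is flat. It follows that all four triples in $\{1,2,3,l\}$ are flat.

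{\it Step 5.} Choose the gauge so that $D_{1l}=1$ for all $l$. By Step~4, also $D_{2l}=1$ for all $l$. By Step~2, $D_{kl}=1$ whenever $k$ and $l$ lie in different classes. Suppose that $A$ is not Hermitian. Then some class $E$ has at least two elements. The $E^c\times E$ block has rank at most one, and the $E\times E^c$ block is its adjoint. By Step~3, $3\notin E$. If both $1$ and $2$ were in $E$, Step~1 with $m=3$ would give $A_{31}/A_{21}=A_{32}/A_{22}$. Then $t_{123}=p_{12}p_{23}/A_{22}>0$, which is false. Hence $|E^c|\ge2$, and we have found a cut. This contradiction shows that $A$ is Hermitian.
\end{proof}

\begin{theorem}\label{structure}
Let $\alpha>0$. An irreducible $\alpha$-positive kernel on an arbitrary set $X$ is of Hermitian type, or is sign-free, or has a cut.
\end{theorem}

\begin{proof}
Write $K^Y$ for the restriction of $K$ to $Y^2$. Every finite set is contained in a finite set $Y$ with $K^Y$ irreducible. On such a set, a positive gauge function that makes $K^Y$ Hermitian is unique up to a constant. So is a unimodular gauge function that makes $K^Y$ nonnegative. Hence gauge functions of either kind on different sets $Y$ can be patched together.

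Suppose that $K$ is neither of Hermitian type nor sign-free. Then the same holds for some finite irreducible $K^{Y_0}$. The sign-free matrices form a closed set. By Lemma~\ref{res}, there is a small $z\ge0$ such that $(K^{Y_0})_z$ has no zero entries, has a non-positive triple, and has a non-flat triple.

Let $Y\supset Y_0$ be finite with $K^Y$ irreducible. Extend $z$ by zero and perturb it slightly to $z'\ge0$. We obtain an $\alpha$-positive matrix $A=(K^Y)_{z'}$ without zero entries that still has these two triples in $Y_0$.

We show by induction on $|Y|$ that any such matrix $A$ has a cut with at least two points of $Y_0$ on each side. By Proposition~\ref{finite}, it has a cut $E\sqcup F$. Suppose, say, that $|F\cap Y_0|\le1$. Choose $f\in F$ with $F\cap Y_0\subset\{f\}$. By induction, the restriction of $A$ to $E\cup\{f\}$ has a cut $E'\sqcup F'$ of the required kind, with $f\in F'$. On $E'\subset E$, the rows and the columns indexed by $F$ are multiples of those indexed by $f$. So $E'\sqcup(F'\cup F)$ is the required cut.

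By Lemma~\ref{res}(i), it is also a cut of $K^Y$. The vanishing of a $2\times2$ minor is a condition on four points. Therefore the compactness of $\{0,1\}^X$ gives a cut of $K$.
\end{proof}

\begin{example}
The third alternative is needed. Let $B$ be the $3\times3$ matrix with diagonal entries $1$ and other entries $-1/2$, and let
$$A=\begin{bmatrix}0&1\\B&0\end{bmatrix}.$$
For $Z=Z'\oplus Z''$, we have $\det(1-AZ)=\det(1-BZ'Z'')$. Since $B$ is positive semidefinite, $A$ is $1$-positive. It is irreducible, its zero pattern is not symmetric, and it has a cycle with product $-1/8$.
\end{example}

\section{Application of Theorem~\ref{structure} to fields and point processes}\label{s3}

\begin{theorem}\label{fields}
Let $R$ be an $\alpha$-permanental field on a set $X$ whose kernel $K$ is irreducible and has no cut. Then at least one of the following holds.

{\rm(a)} $K$ is gauge equivalent to a positive semidefinite kernel.

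{\rm(b)} For each finitely supported $s\ge0$, the kernel $K^{(s)}:=(1+\alpha KS)^{-1}K$ is sign-free. In this case $R$ is infinitely divisible.
\end{theorem}

\begin{proof}
By \eqref{field}, a finite restriction of $K$ has no negative eigenvalue. So (a) holds if $K$ is of Hermitian type. Suppose that it is not.

By \eqref{shift}, $K^{(s)}$ is the kernel of the field $R$ under the probability measure with density proportional to $\exp(-\sum_xs_xR(x))$. Its $\alpha$-determinants are moments of this field, so it is $\alpha$-positive. By Lemma~\ref{res}, it is irreducible, has no cut, and is not of Hermitian type. By Theorem~\ref{structure}, it is sign-free.

Let $L(s)$ be the Laplace transform \eqref{field}. By \eqref{der}, each derivative $(-1)^n\partial_{i_1}\dotsm\partial_{i_n}\log L(s)$, $n\ge1$, is $\alpha^{n-1}$ times a sum of cyclic products of $K^{(s)}$. Hence it is nonnegative, and every positive power of $L$ is completely monotone.
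\end{proof}

Recall that an {\it $M$-matrix} is a real matrix with nonpositive off-diagonal entries and no eigenvalue in $(-\infty,0]$.

\begin{corollary}
Let $K$ be an invertible irreducible matrix without cuts. Assume that $1/\alpha\in\N$, or that $K$ is real and $2/\alpha\in\N$. Then $K$ is the kernel of an $\alpha$-permanental vector if and only if it is gauge equivalent to a positive definite matrix or to the inverse of an $M$-matrix.
\end{corollary}

\begin{proof}
Sufficiency is known \cite{VJ,EK}. In case (b) of Theorem~\ref{fields}, use the expansion $(1+tK)^{-1}K=t^{-1}-t^{-2}K^{-1}+O(t^{-3})$ as $t\to\infty$. A limit point of the corresponding unimodular gauge functions makes the off-diagonal entries of $K^{-1}$ nonpositive. By \eqref{field}, $K^{-1}$ has no negative eigenvalue.
\end{proof}

We now return to the space $(X,\sigma)$ and make the following assumption.

\begin{itemize}
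\item[(A)] $X$ is connected and remains connected after the removal of any point. The kernel $K$ is continuous, and $K(x,x)>0$ for all $x$. Furthermore, $K$ {\it separates points}: the functions $K(\cdot,x)$ and $K(\cdot,y)$ are not proportional when $x\ne y$.
\end{itemize}
The condition on $X$ holds for each connected open subset of $\R^d$, $d\ge2$.

\begin{lemma}\label{top}
Under {\rm(A)}, $K$ is irreducible and has no cut.
\end{lemma}

\begin{proof}
Since $K\ne0$ near the diagonal, the classes of mutually reachable points are open. So there is only one class.

Let $E\sqcup F$ be a cut. By continuity, $K$ has rank at most one on $\overline E\times\overline F$ and on $\overline F\times\overline E$. Since $X$ is connected, $\overline E\cap\overline F\neq\varnothing$. If $o,o'$ belong to this intersection, then
$$K(x,o')K(o,o)=K(x,o)K(o,o')$$
both for $x\in\overline E$ and for $x\in\overline F$. Since $K$ separates points, $o=o'$. But then the nonempty sets $\overline E\setminus\{o\}$ and $\overline F\setminus\{o\}$ disconnect $X\setminus\{o\}$.
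\end{proof}

Below, a {\it Cox process} is a Poisson process with an arbitrary random intensity measure.

\begin{lemma}\label{cox}
If a Cox process is $\alpha$-permanental with a continuous kernel $K$, then there is an $\alpha$-permanental field with kernel $K$.
\end{lemma}

\begin{proof}
The moment measures of the random intensity measure $\xi$ have densities $\det_\alpha[K(x_i,x_j)]$. Let $\Delta_i$ be neighborhoods that shrink to $x_i$. The moments of the vector $(\xi(\Delta_i)/\sigma(\Delta_i))_{i=1}^n$ converge to the $\alpha$-determinants of $[K(x_i,x_j)]$. These grow at most like $C^kk!$ in the order $k$. So the vector converges in law, and the limit satisfies \eqref{field} for small $s$. By analytic continuation, it satisfies \eqref{field} for all $s\ge0$. These laws are consistent.
\end{proof}

\begin{theorem}\label{points}
Let $\alpha>0$, let {\rm(A)} hold, and let $\mu$ be an $\alpha$-permanental point process with kernel $K$.

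{\rm(i)} Either $K$ is of Hermitian type, or $\mu$ is infinitely divisible.

{\rm(ii)} If $\mu$ is a Cox process, then either $K$ is gauge equivalent to a positive semidefinite kernel, or $\mu$ is infinitely divisible.
\end{theorem}

\begin{proof}
Part (ii) follows from (i) and Lemma~\ref{cox}, because \eqref{field} excludes negative eigenvalues. To prove (i), suppose that $K$ is not of Hermitian type.

For small bounded $f$ with compact support, the definition of $\mu$ gives
\begin{equation}\label{gen}
\E\prod_{x\in\gamma}(1+f(x))=\Det(1-\alpha Kf)^{-1/\alpha}.
\end{equation}
Here $\gamma$ is the random configuration and $\Det$ is the Fredholm determinant of a continuous kernel. Fix a compact set $\Lambda$ and $\theta\in(0,1)$. The left-hand side of \eqref{gen} is analytic in $f$ near each point $-t\chi_\Lambda$, $0\le t\le\theta$, and is positive at these points. Hence the determinant does not vanish there, and \eqref{gen} remains valid near $-\theta\chi_\Lambda$. Let $J$ be the continuous resolvent kernel on $X^2$ given by
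\begin{equation}\label{J}
J:=(1+\alpha\theta K\chi_\Lambda)^{-1}K,\qquad K=(1-\alpha\theta J\chi_\Lambda)^{-1}J .
\end{equation}
Let $\mu'$ be the probability measure with density proportional to $(1-\theta)^{\gamma(\Lambda)}$ with respect to $\mu$. By the analogue of \eqref{shift}, $\mu'$ is $\alpha$-permanental with kernel $J$ and reference measure $(1-\theta\chi_\Lambda)\sigma$. By continuity, $J$ is $\alpha$-positive.

We check that $J$ satisfies (A). By Jensen's inequality,
$$\E\big[\gamma(\Delta)(1-\theta)^{\gamma(\Lambda)}\big]\ge\E[\gamma(\Delta)]\,(1-\theta)^{\E[\gamma(\Delta)\gamma(\Lambda)]/\E[\gamma(\Delta)]}.$$
The exponent stays bounded when $\Delta$ shrinks to a point $x$. So $J(x,x)>0$. By \eqref{J}, proportional columns of $J$ would give proportional columns of $K$.

Also, $J$ is not of Hermitian type. Otherwise the positive gauge function would be continuous, since $c(x)^2/c(y)^2=|J(y,x)/J(x,y)|$ near the diagonal. By \eqref{J}, it would then make $K$ Hermitian.

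By Lemma~\ref{top} and Theorem~\ref{structure}, $J$ is sign-free. Partition $\Lambda$ into Borel sets $\Delta_1,\dots,\Delta_n$, and let $\Psi(u):=\E\prod_iu_i^{\gamma(\Delta_i)}$. The derivatives of $\log\Psi$ of positive order at $(1-\theta,\dots,1-\theta)$ are positive combinations of integrals of cyclic products of $J$. So they are nonnegative. Moreover, $\Psi(0)>0$, because the determinant in \eqref{gen} stays bounded as $\theta\to1$. Letting $\theta\to1$, we see that the nonconstant Taylor coefficients of $\log\Psi$ at $0$ are nonnegative. Thus every positive power of $\Psi$ is a probability generating function. So all finite-dimensional distributions of $\mu$ are infinitely divisible, and hence so is $\mu$.
\end{proof}

\section{Smooth kernels and quasi-free states}\label{s4}

Let $X$ be a connected open subset of $\R^d$, $d\ge2$. We say that $K$ is {\it nondegenerate at $o\in X$} if it is $C^\infty$ near $(o,o)$ and, for each $k$, the matrix
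\begin{equation}\label{jets}
\big[\partial_x^a\partial_y^bK(o,o)\big]_{|a|,|b|\le k}
\end{equation}
is invertible. Here the multi-indices $a,b$ involve only the first two coordinates.

\begin{example}
Let $K(x,y)=\int e^{i\langle x-y,\lambda\rangle}w(\lambda)\,d\lambda$, where $w\ge0$ is a nonzero density with all moments finite. Then (A) holds. Up to unimodular factors in its rows and columns, \eqref{jets} is a Gram matrix of monomials in $L^2(w)$. So $K$ is nondegenerate. This includes the Gaussian kernel and the kernel of the free Bose gas without condensate.
\end{example}

\begin{theorem}\label{quant}
Let $\alpha>0$, let {\rm(A)} hold, and let $K$ be nondegenerate at some point. Suppose that there is an $\alpha$-permanental Cox process, or an $\alpha$-permanental field, with kernel $K$. Then $K$ is gauge equivalent to a positive semidefinite kernel, and $2/\alpha\in\N$.
\end{theorem}

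We use Gindikin's theorem \cite{Gi}, see also \cite{SS}. Let $\beta>0$. If $\det(1+S)^{-\beta}$ is the Laplace transform of a probability measure on the real positive semidefinite $n\times n$ matrices, then $2\beta\in\N$ or $2\beta>n-1$. If it is the Laplace transform of a probability measure on the complex positive semidefinite $n\times n$ matrices, then $\beta\in\N$ or $\beta>n-1$.

\begin{lemma}\label{wishart}
Let $\Sigma$ be a complex positive definite $N\times N$ matrix. Let $W$ be a random real symmetric matrix such that
\begin{equation}\label{W}
\E e^{-\Tr(SW)}=\det(1+\Sigma S)^{-\beta}
\end{equation}
for all small real symmetric $S$. Then $2\beta\in\N$ or $2\beta>N/3-1$.
\end{lemma}

\begin{proof}
A finite endpoint of the interval of convergence of the Laplace transform of a positive measure is a singular point. Hence \eqref{W} extends to the convex set where $\Sigma^{-1}+S$ is positive definite.

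Write $\Sigma^{-1}=P+iQ$ with $P$ real symmetric and $Q$ real antisymmetric. Put $|Q|:=(Q^TQ)^{1/2}$ and $S_0:=|Q|-P$. The matrix $\Sigma^{-1}+S_0=|Q|+iQ$ is positive semidefinite. Its kernel is $\mathcal N=\mathcal N_0\oplus\mathcal N_-$, where $\mathcal N_0$ and $\mathcal N_-$ are the null and the negative spectral subspaces of $iQ$. The positive spectral subspace is $\overline{\mathcal N_-}$. So one of $\mathcal N_0$, $\mathcal N_-$ has dimension at least $N/3$.

Under the probability measure with density proportional to $e^{-\Tr((S_0+\varepsilon)W)}$, the Laplace transform of $\varepsilon W$ is
$$\bigg(\frac{\det(|Q|+iQ+\varepsilon+\varepsilon S)}{\det(|Q|+iQ+\varepsilon)}\bigg)^{-\beta}\longrightarrow\det(1+S_{\mathcal N})^{-\beta}\qquad(\varepsilon\downarrow0).$$
Here $S_{\mathcal N}$ is the compression of $S$ to $\mathcal N$. The convergence holds near $S=0$, so the limit is the Laplace transform of a random matrix.

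Now restrict $S$ in one of two ways. First, let $S$ be any real symmetric matrix supported on $\mathcal N_0$. Second, let $S=H+\overline H$, where $H$ is any Hermitian matrix supported on $\mathcal N_-$; then $S_{\mathcal N}=H$. We obtain a random real symmetric matrix on $\mathcal N_0$ and a random Hermitian matrix on $\mathcal N_-$, with the Laplace transforms in Gindikin's theorem. They are positive semidefinite, because their quadratic forms at each nonzero vector are gamma distributed. The claim follows.
\end{proof}

For $k\in\N$, let $T:=\{(i,j)\in\Z^2\mid i,j\ge0,\ i+j<k\}$, and define a row vector $g(x)=(g_0(x),\dots,g_k(x))$ by
$$g_i(x):=\binom{x_1}{i}\binom{x_2}{k-i},\qquad x\in\R^2 .$$
These polynomials vanish on $T$.

\begin{lemma}\label{indep}
The products $g_ig_j$, $0\le i\le j\le k$, are linearly independent. Equivalently, the matrices $g(x)^Tg(x)$, $x\in\R^2$, span the real symmetric matrices.
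\end{lemma}

\begin{proof}
Suppose that $\sum_{i\le j}c_{ij}g_ig_j=0$, and let $i$ be minimal such that some $c_{ij}\neq0$. Divide by $\binom{x_1}i^2$. The terms whose first index exceeds $i$ then vanish to second order at $x_1=i$. The terms $(i,j)$ with $j>i$ vanish exactly to first order. Setting $x_1=i$ gives $c_{ii}=0$. Differentiating at $x_1=i$ gives a linear relation among the polynomials $\binom{x_2}{k-i}\binom{x_2}{k-j}$, $j>i$, whose coefficients are nonzero multiples of the $c_{ij}$. These polynomials have distinct degrees. So all $c_{ij}$ vanish, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quant}]
By Lemma~\ref{cox}, there is an $\alpha$-permanental field with kernel $K$. Let $o=0$, and identify $\R^2$ with the first coordinate plane. Fix $k$. For small $\varepsilon>0$, consider the Schur complement
$$K_\varepsilon(x,y):=K(x,y)-K(x,\varepsilon T)\,K(\varepsilon T,\varepsilon T)^{-1}K(\varepsilon T,y).$$
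We claim that it is well defined and that
\begin{equation}\label{limit}
\varepsilon^{-2k}K_\varepsilon(\varepsilon x,\varepsilon y)\longrightarrow L(x,y):=g(x)\Sigma g(y)^T,\qquad x,y\in\R^2.
\end{equation}
Here $\Sigma$ is the Schur complement, in \eqref{jets}, of the block with $|a|,|b|<k$. It is an invertible matrix of size $k+1$.

Indeed, a smooth function $f$ has a unique interpolating polynomial $I_\varepsilon f$ of degree less than $k$ on $\varepsilon T$. By Taylor's formula, $\partial^aI_\varepsilon f(0)\to\partial^af(0)$ for $|a|<k$, and
$$\varepsilon^{-k}(f-I_\varepsilon f)(\varepsilon x)\longrightarrow\sum_{i=0}^kg_i(x)\,\partial_1^i\partial_2^{k-i}f(0).$$
The Schur complement does not change if the evaluations on $\varepsilon T$ are replaced by another basis of their span. Nor does it change if an element of this span is subtracted from the evaluation at $\varepsilon x$. Applying this in both variables of $K$ proves the claim.

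The kernel $K_\varepsilon$ is the limit of $K^{(s)}$ for $s=t\chi_{\varepsilon T}$, $t\to\infty$. The kernels of $\alpha$-permanental fields are closed under positive multiples and pointwise limits. So $L$ is such a kernel on $\R^2$.

By Lemma~\ref{top}, Theorem~\ref{fields} applies to $K$. Suppose that (b) holds, and take $k=1$. Then all cyclic products of the kernel $u\Sigma v^T$, $u,v\in\R^2$, are nonnegative. In particular $u\Sigma u^T\ge0$, so the symmetric part of $\Sigma$ is real and positive semidefinite. After a rotation,
$$\Sigma=\begin{bmatrix}p_1&\zeta\\-\zeta&p_2\end{bmatrix},\qquad p_1,p_2\ge0.$$
The cycle through the basis vectors $e_1,e_2$ gives $-\zeta^2\ge0$, so $\zeta=ib$ with $b$ real. The product along the cycle $e_1,e_2,e_1+e_2$ has imaginary part $b\det\Sigma$. Hence $b=0$, and $\Sigma$ is a Euclidean inner product. Three vectors at mutual angles $2\pi/3$ now give a negative cycle. This contradiction shows that (a) holds.

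The positive gauge function in (a) is continuous, so it disappears in the limit \eqref{limit}. Hence, for every $k$, the matrix $\Sigma$ is positive definite. By Lemma~\ref{indep}, choose points $x_1,\dots,x_n$ for which the matrices $g(x_i)^Tg(x_i)$ form a basis of the real symmetric matrices. Let $R$ be the field with kernel $L$. Define a random real symmetric matrix $W$ by $g(x_i)Wg(x_i)^T=R(x_i)/\alpha$. Then \eqref{field} becomes \eqref{W}, with $\beta=1/\alpha$ and $N=k+1$. Since $k$ is arbitrary, Lemma~\ref{wishart} gives $2/\alpha\in\N$.
\end{proof}

\begin{corollary}\label{converse}
Let {\rm(A)} hold, and let $K$ be nondegenerate at some point.

{\rm(i)} A $1$-permanental Cox process with kernel $K$ exists if and only if $K$ is gauge equivalent to a positive semidefinite kernel. It is then $\Pi_R$, where $R=|G|^2$ and $G$ is a proper complex Gaussian field.

{\rm(ii)} Let $K$ be real and $\alpha>0$. An $\alpha$-permanental Cox process with kernel $K$ exists if and only if $K$ is gauge equivalent to a positive semidefinite kernel and $m:=2/\alpha\in\N$. It is then $\Pi_R$, where $R=(G_1^2+\dots+G_m^2)/m$ for independent copies $G_j$ of a real Gaussian field.

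In case {\rm(i)}, the process is the joint spectral measure of the particle density of a quasi-free representation of the CCR. In case {\rm(ii)}, it is the joint spectral measure of the total particle density in the tensor product of $m$ such representations.
\end{corollary}

\begin{proof}
Necessity is Theorem~\ref{quant}. The gauge function can be taken positive and continuous, so a real kernel stays real. The stated Gaussian Cox processes have the required correlation functions. These are locally bounded by $C^nn!$, so they determine the point process. The last assertion follows from the main theorem of \cite{AL}, applied to each Gaussian field.
\end{proof}

\section{The determinantal case}\label{s5}

We first work on $\Z$. Let $e$ be a column vector. Let square matrices $T_i$, column vectors $v_i$, row vectors $u_i$, $\pi_i$, and numbers $p_i$ depend periodically on $i\in\Z$. Assume that all the data are rational and that
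$$T_ie=e,\qquad\pi_{i-1}T_i=\pi_i,\qquad\pi_ie=1 .$$
These finitely many numbers define a periodic kernel
\begin{equation}\label{per}
K(i,j):=p_i\delta_{ij}+(u_ie)(\pi_{j-1}v_j)-\mathbf 1_{\{i<j\}}\,u_iT_{i+1}\dotsm T_{j-1}v_j .
\end{equation}
For $p_i=0$, this is a kernel of the renewal type considered in \cite{Ma,So}.

\begin{theorem}\label{undec}
There is no algorithm that decides whether a given kernel \eqref{per} is the kernel of a determinantal point process on $\Z$. The same is true for the kernels $K(\lfloor x\rfloor,\lfloor y\rfloor)$ on $\R$ with the Lebesgue measure.
\end{theorem}

\begin{proof}
The correlation functions of the second kernel vanish when two points lie in the same unit cell. So the two existence questions are equivalent.

{\it Step 1. Cylinder probabilities.} Let $U$ be a strictly upper triangular $n\times n$ matrix, $n\ge2$. Then $\operatorname{adj}(-U)=U^{n-1}$, and therefore
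$$\det[a_ib_j-U_{ij}]=b_1U_{12}U_{23}\dotsm U_{n-1,n}\,a_n .$$
This gives the principal minors of $K-\operatorname{diag}(p_i)$. Expanding in the $p_i$ and using inclusion--exclusion, we find that an occupation pattern $(\omega_l,\dots,\omega_n)\in\{0,1\}^{n-l+1}$ must have probability
\begin{equation}\label{cyl}
\pi_{l-1}X_l^{\omega_l}\dotsm X_n^{\omega_n}e,\qquad X_i^1:=p_iT_i+v_iu_i,\quad X_i^0:=T_i-X_i^1 .
\end{equation}
These numbers are consistent. So the point process exists if and only if they are all nonnegative.

{\it Step 2. Simulation by rank-one switches.} The following problem is undecidable, being the threshold problem for probabilistic automata with two letters \cite{BC}. We are given rational stochastic $m\times m$ matrices $M_+$, $M_-$, a rational probability row vector $w_0$, and a rational column vector $\varphi$. We must decide whether
\begin{equation}\label{auto}
w_0M_{x_1}\dotsm M_{x_n}\varphi\ge0\quad\text{for all $n\ge1$ and all signs }x_1,\dots,x_n.
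\end{equation}

Consider a row vector $s$ of registers $r$, $P$, $w\in\R^m$, $q_0$, and $q_j^\pm$ ($j=1,\dots,m$). In the initial state $s_0$ we have $r=1$ and $w=w_0$, and all other registers are zero. A {\it round} depends on $2m+1$ signs $x_0$, $x_j^\pm$. It begins with the assignments
$$q_0:=x_0r,\qquad q_j^\pm:=x_j^\pm\,(q_0\pm w_j/2).$$
It ends with the linear update
\begin{align*}
w&:=\tfrac12w(M_++M_-)+\tfrac12(q^+-q^-)(M_+-M_-),\\
P&:=\lambda P+\sum_j(2r-q_j^+-q_j^-).
\end{align*}
We combine this update with the last assignment. Then a round is a product of $2m+1$ matrices of the form $S\pm v'u'$, where $v'u'$ has rank at most one. The {\it output} of the round is $sf:=w\varphi+\lambda P$.

Call a round {\it honest} if all $x_j^\pm$ equal $x_0$. Then $q_j^\pm=1\pm x_0w_j/2$. So, as long as all rounds are honest, $P=0$ and each round multiplies $w$ by $M_{x_0}$. In the first dishonest round, $0\le w_j\le1$, so each wrong sign lowers one $q_j^\pm$ by at least $1$. After this round, $P\ge1$.

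The registers other than $P$ do not depend on $\lambda$. Hence there is a computable $C\ge1$ such that, $k$ rounds later, both $|w\varphi|$ and the modulus of the sum added to $P$ are at most $C^{k+1}$. Take $\lambda=4C^2$. Then
$$P\ge\lambda^k\Big(1-\sum_{i\ge1}C^{i+1}\lambda^{-i}\Big)\ge\lambda^k/2,$$
and the output is positive. Thus all outputs, for all choices of signs, are nonnegative if and only if \eqref{auto} holds.

{\it Step 3. The kernel.} Our matrices act on row vectors $(c,s)$, and $e$ extracts the coordinate $c$. Let $\theta>0$ be rational. One period consists of the following sites, in this order.
\begin{itemize}
\item A starting site, with $p=0$:
$$X^1:(c,s)\mapsto\tfrac12(c,\theta cs_0),\qquad X^0:(c,s)\mapsto\tfrac12(c,\theta s).$$
\item One site for each of the $2m+1$ switches, with $p=1/2$:
$$X^1,X^0:(c,s)\mapsto\tfrac12\big(c,\,s(S\pm v'u')\big).$$
\item A testing site, with $p=0$:
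$$X^1:(c,s)\mapsto(sf,0),\qquad X^0:(c,s)\mapsto(c-sf,s).$$
\end{itemize}
At each site, $T:=X^0+X^1$ satisfies $Te=e$, and $X^1-pT$ has rank at most one.

Choose $\theta$ so small that two conditions hold; such a $\theta$ can be computed. First, the product of the $T_i$ over one period is a strict affine contraction of the hyperplane $c=1$. Its fixed point is rational and defines the vectors $\pi_i$. Second, whenever $\|s\|\le c$ at the beginning of a period, we have $\|s\|\le c/2$ and $|sf|\le c/2$ just before the testing site. We have thus constructed a kernel \eqref{per}.

Suppose that \eqref{auto} holds. Start from $(1,0)$ at the beginning of a period, and apply any pattern. Before each testing site, $s$ is a nonnegative multiple of a state obtained from $s_0$ by rounds. So $sf\ge0$. By induction, $c\ge0$ at all times and $\|s\|\le c$ at the beginning of each period. Each $\pi_i$ is a limit of sums of vectors obtained in this way. So all the numbers \eqref{cyl} are nonnegative.

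Suppose that \eqref{auto} fails for a word $x_1,\dots,x_n$. Consider $n$ periods. Occupy the first starting site, perform the honest rounds for this word, and occupy the last testing site. Leave all other starting and testing sites empty. The corresponding number \eqref{cyl} is a positive multiple of $w_0M_{x_1}\dotsm M_{x_n}\varphi$, so it is negative.

Hence the point process exists if and only if \eqref{auto} holds.
\end{proof}

Since a determinantal kernel defines a pfaffian kernel with the same correlation functions, the existence problem for pfaffian point processes is undecidable as well.

\begin{thebibliography}{99}

\bibitem{AL} M. G. A. Alshehri and E. Lytvynov, Hafnian point processes and quasi-free states on the CCR algebra, arXiv preprint (2020).

\bibitem{BC} V. D. Blondel and V. Canterini, Undecidable problems for probabilistic automata of fixed dimension, {\it Theory Comput. Syst.} {\bf 36} (2003) 231--245.

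\bibitem{Br} P. Br\"and\'en, Solutions to two problems on permanents, {\it Linear Algebra Appl.} {\bf 436} (2012) 53--58.

\bibitem{DA} Q. Ding and V. Anantharam, The density formula approach for non-reversible isomorphism theorems, with applications, arXiv:2503.12859.

\bibitem{E} N. Eisenbaum, Permanental vectors with nonsymmetric kernels, {\it Ann. Probab.} {\bf 45} (2017) 210--224.

\bibitem{EK} N. Eisenbaum and H. Kaspi, On permanental processes, {\it Stochastic Process. Appl.} {\bf 119} (2009) 1401--1415.

\bibitem{EM} N. Eisenbaum and F. Maunoury, Existence conditions of permanental and multivariate negative binomial distributions, {\it Ann. Probab.} {\bf 45} (2017) 4786--4820.

\bibitem{Gi} S. G. Gindikin, Invariant generalized functions in homogeneous domains, {\it Funct. Anal. Appl.} {\bf 9} (1975) 50--52.

\bibitem{KM} H. Kogan and M. B. Marcus, Permanental vectors, {\it Stochastic Process. Appl.} {\bf 122} (2012) 1226--1247.

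\bibitem{Lo} R. Loewy, Principal minors and diagonal similarity of matrices, {\it Linear Algebra Appl.} {\bf 78} (1986) 23--64.

\bibitem{Ly} E. Lytvynov, Determinantal point processes with $J$-Hermitian correlation kernels, {\it Ann. Probab.} {\bf 41} (2013) 2513--2543.

\bibitem{LM} E. Lytvynov and L. Mei, On the correlation measure of a family of commuting Hermitian operators with applications to particle densities of the quasi-free representations of the CAR and CCR, {\it J. Funct. Anal.} {\bf 245} (2007) 62--88.

\bibitem{Ma} O. Macchi, The coincidence approach to stochastic point processes, {\it Advances in Appl. Probability} {\bf 7} (1975) 83--122.

\bibitem{MR} M. B. Marcus and J. Rosen, Permanental processes with kernels that are not equivalent to a symmetric matrix, arXiv:1802.07812.

\bibitem{SS} A. D. Scott and A. D. Sokal, Complete monotonicity for inverse powers of some combinatorially defined polynomials, {\it Acta Math.} {\bf 213} (2014) 323--392.

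\bibitem{ST} T. Shirai and Y. Takahashi, Random point fields associated with certain Fredholm determinants. I. Fermion, Poisson and boson point processes, {\it J. Funct. Anal.} {\bf 205} (2003) 414--463.

\bibitem{So} A. Soshnikov, Determinantal random point fields, {\it Russian Math. Surveys} {\bf 55} (2000) 923--975.

\bibitem{VJ} D. Vere-Jones, Alpha-permanents and their applications to multivariate gamma, negative binomial and ordinary binomial distributions, {\it New Zealand J. Math.} {\bf 26} (1997) 125--149.

\end{thebibliography}
\end{document}
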